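\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\ep{\varepsilon}
\def\Im{{\rm Im}\,}

\begin{document}

\title[Exact rates for R\'enyi divergence]{EXACT RATES IN THE CENTRAL LIMIT THEOREM\\
FOR R\'ENYI DIVERGENCE OF INFINITE ORDER}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p_n$ be the density of a normalized sum of $n$ i.i.d. random vectors in
$\R^d$. We determine the asymptotic behavior of
$\sup_x (p_n(x)-\varphi(x))/\varphi(x)$ whenever this quantity stays bounded.
We find its limit and, if the limit is zero, its exact order and sharp
asymptotics. This turns the convergence criterion of Bobkov and G\"otze into a
quantitative statement and allows us to describe all possible rates. Under their
separation condition the distance is equivalent to $cn^{-\beta}$, where $\beta$
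is an integer on the line, but may be any positive rational number when
$d\geq2$. The variational formula and the two-sided bounds extend to weighted
sums of non-identically distributed summands.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $Z$ be a standard normal random vector in $\R^d$ with density $\varphi$.
For a random vector $Y$ with density $p$, put
\[
D_\infty(Y)={\rm ess\,sup}_x\,\log\frac{p(x)}{\varphi(x)},\qquad
T_\infty(Y)={\rm ess\,sup}_x\,\frac{p(x)-\varphi(x)}{\varphi(x)}, \tag{1.1}
\]
with both quantities infinite if $Y$ has no density. Thus
$T_\infty=e^{D_\infty}-1\geq0$, and $D_\infty$ is the increasing limit, as
$\alpha\to\infty$, of the R\'enyi divergences
$D_\alpha=\frac1{\alpha-1}\log\int(p/\varphi)^\alpha\varphi\,dx$.
We study these distances for
\[
Z_n=(X_1+\dots+X_n)/\sqrt n,
\]
where the $X_k$ are independent copies of a random vector $X$ with mean zero
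and identity covariance matrix $I_d$.

For finite orders the problem is well understood. The convergence
$D_\alpha(Z_n)\to0$ was characterized by Prokhorov \cite{Pr} for $\alpha<1$
(where it amounts to convergence in total variation), by Barron \cite{Bar} for
$\alpha=1$, and by Bobkov, Chistyakov and G\"otze \cite{BCG2} for
$1<\alpha<\infty$. For $\alpha\geq1$, expansions in powers of $1/n$ are
available, cf. \cite{BCG1,BCG2} and the survey \cite{BG3}.

The case $\alpha=\infty$ is governed by the Laplace transform
$L(h)=\E\,e^{h\cdot X}$ on the whole space. Write
\[
K(h)=\log L(h),\qquad A(h)=\frac12\,|h|^2-K(h),\qquad \Psi(h)=e^{-A(h)}. \tag{1.2}
\]
The bound $T_\infty(Z_n)\leq M-1$ implies $\Psi^n\leq M$. So, if
$T_\infty(Z_n)$ is bounded along some subsequence, then

\vskip2mm
1) $T_\infty(Z_{n_0})<\infty$ for some $n_0$;

2) $A(h)\geq0$ for all $h\in\R^d$ (strict subgaussianity).

\vskip2mm
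\noindent
The following criterion was proved by Bobkov and G\"otze in \cite{BG1} for $d=1$
and in \cite{BG2} for all $d$. Double primes denote Hessians.

\vskip3mm
{\bf Theorem 1.1} (\cite{BG1,BG2}). {\sl Under $1)$--$2)$, we have
$T_\infty(Z_n)\to0$ if and only if $A''(h)\to0$ as $A(h)\to0$, or equivalently,
$\det K''(h)\to1$ as $A(h)\to0$.}

\vskip3mm
A lattice counterpart, in which one more condition appears, was recently found
by Fu and Li \cite{FL}.

Much less is known about the size of $T_\infty(Z_n)$. Suppose that $d=1$ and
that $X$ has the separation property
\[
\inf_{|h|\geq h_0}A(h)>0\quad\text{for every } h_0>0. \tag{1.3}
\]
Using a refinement \cite{BCG3} of Richter's local limit theorem \cite{Ri}, it
was shown in \cite{BG1} that
\[
T_\infty(Z_n)=O\big((\log n)^3/n\big). \tag{1.4}
\]
The same was shown for periodic $A$ vanishing only at the multiples of its
period. We know of no matching lower bound, of no rate in the general setting of
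Theorem 1.1, and of no extension of (1.4) to higher dimensions. In this paper the
behavior of $T_\infty(Z_n)$ is determined in every dimension under the necessary
conditions 1)--2) alone. It turns out that the logarithm in (1.4) is superfluous,
while (1.4) is false in general without (1.3), and is false for $d\geq2$ even
with (1.3).

\section{{\bf Main Results}}

Conditions 1)--2) are assumed throughout. The first result is a quantitative form
of Theorem 1.1, which also covers the case where there is no convergence to zero.

\vskip3mm
{\bf Theorem 2.1.} {\sl As $n\to\infty$,
\[
D_\infty(Z_n)=\sup_{h\in\R^d}\Big[-\frac12\log\det K''(h)-nA(h)\Big]
+O\Big(\frac1n\Big). \tag{2.1}
\]
In particular, $D_\infty(Z_n)$ always has a finite limit, namely
\[
\lim_{n\to\infty}D_\infty(Z_n)=-\frac12\,\log\,\liminf_{A(h)\to0}\det K''(h). \tag{2.2}
\]}

Here $\liminf_{A(h)\to0}$ stands for $\lim_{\delta\downarrow0}\inf_{A(h)\leq\delta}$.
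The remainder in (2.1) cannot be improved (Remark 8.1), and it may exceed the
distance itself. The next theorem has no remainder. Put
\[
\omega(s)=\sup_{h\in\R^d}\Big[\frac12\,\Delta A(h)-sA(h)\Big],\qquad s>0. \tag{2.3}
\]
This function is non-increasing, and $0\leq\omega\leq d/2$, since
$A(0)=\Delta A(0)=0$ and $A''\leq I_d$. If $X$ is not normal, let $m$ be the order
of the zero of $A$ at the origin, that is, the lowest order $m\geq3$ of a non-zero
cumulant of $X$. By 2), $m$ is even.

\vskip3mm
{\bf Theorem 2.2.} {\sl Let $X$ be non-normal. There is a constant $C$, depending
on its distribution, such that for all large $n$,
\[
\frac1C\,\omega(Cn)\,\leq\,T_\infty(Z_n)\,\leq\,C\,\omega(n/C), \tag{2.4}
\]
and $T_\infty(Z_n)\geq C^{-1}n^{1-m/2}$. Given $\beta>0$, we have
$T_\infty(Z_n)=O(n^{-\beta})$ if and only if, for some constant $B$,
\[
\Delta A(h)\leq B\,A(h)^{\beta/(1+\beta)},\qquad h\in\R^d. \tag{2.5}
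\]}

For example, the rate $O(1/n)$ is equivalent to $\Delta A\leq B\sqrt A$.

The unspecified constants can be removed as well. As in Lindeberg's method
\cite{L}, let us keep only one summand and replace all the others with normal
ones. With $Z$ independent of $X$, define
\[
\Theta(s)=T_\infty\big(\sqrt s\,X+\sqrt{1-s}\,Z\big),\qquad 0<s<1.
\]
This is the supremum of an expression which is linear in $\Psi$, cf. (7.1).

\vskip3mm
{\bf Theorem 2.3.} {\sl If $T_\infty(Z_n)\to0$, then for every $\delta\in(0,1)$
and all large $n$,
\[
n\,\Theta\Big(\frac{1-\delta}n\Big)\,\leq\,T_\infty(Z_n)\,\leq\,
n\,\Theta\Big(\frac{1+\delta}n\Big). \tag{2.6}
\]}

Let $H_\nu$ be the monic Chebyshev--Hermite polynomial of degree $\nu$, and put
$\Gamma_\nu=\max_x(-H_\nu(x))$ for even $\nu$. For instance, $\Gamma_4=6$.

\vskip3mm
{\bf Corollary 2.4.} {\sl Let $X$ be non-normal, with $T_\infty(Z_n)\to0$. Suppose
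that $\liminf_{|h|\to\infty}A(h)>0$, or that $A$ is periodic with respect to a
lattice of rank $d$. Then
\[
T_\infty(Z_n)\sim c\,n^{-\beta}
\]
with some $c>0$ and some rational $\beta>0$. If $d=1$, and $\nu$ is the smallest
order of a real zero of $A$, then
\[
\beta=\frac\nu2-1,\qquad c=\frac{\Gamma_\nu}{\nu!}\,\max_{h:\,A(h)=0}A^{(\nu)}(h).
\]}

Under (1.3) the convergence is automatic. In dimension one we then obtain, in
place of (1.4),
\[
T_\infty(Z_n)\sim\frac{\Gamma_m\,|\gamma_m|}{m!}\ n^{1-m/2}, \tag{2.7}
\]
where $\gamma_m$ is the $m$-th cumulant of $X$. For the uniform distribution,
$\gamma_4=-6/5$ and $T_\infty(Z_n)\sim\frac3{10n}$. For the periodic example
$\Psi(h)=1-\eta\sin^4h$ of \cite{BG1}, $T_\infty(Z_n)\sim6\eta/n$.

By Theorem 2.2, any rate of convergence for a non-normal $X$ is described by a
monotone function with at most polynomial decay. There is no other restriction.

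\vskip3mm
{\bf Theorem 2.5.} {\sl $a)$ Let $r$ be a non-increasing function on $[1,\infty)$
which tends to zero and is bounded from below by $cs^{-\beta}$ for some
$c,\beta>0$. There is a random variable $X$ satisfying $1)$--$2)$ such that, for
some $C$ and all large $n$,
\[
C^{-1}r(Cn)\leq T_\infty(Z_n)\leq C\,r(n/C).
\]

$b)$ For every $d\geq2$ and every rational $\beta>0$, there is a random vector $X$
satisfying $1)$--$2)$ and $(1.3)$ such that $T_\infty(Z_n)\sim cn^{-\beta}$ with
$c>0$.}

\vskip3mm
Theorems 2.1--2.2 will be deduced from a statement about more general sums. Let
$\mathcal F(n_0,M)$ be the class of distributions on $\R^d$ with mean zero and
covariance $I_d$ which satisfy 2) and $1+T_\infty(Z_{n_0})\leq M$. Consider
\[
S=\theta_1X_1+\dots+\theta_nX_n,\qquad \sum_k\theta_k^2=1,\quad \theta_k\neq0,
\qquad \ep=\max_k|\theta_k|, \tag{2.8}
\]
where the $X_k$ are independent with arbitrary distributions in
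$\mathcal F(n_0,M)$. The functions (1.2)--(2.3) associated with $S$ and $X_k$
carry the indices $S$ and $k$, so that $A_S(x)=\sum_kA_k(\theta_kx)$.

\vskip3mm
{\bf Theorem 2.6.} {\sl Let $N\geq2$ be an integer. There are $\ep_0>0$ and $C$,
depending only on $d,n_0,M,N$, such that for $\ep\leq\ep_0$,
\[
\Big|\,D_\infty(S)-\sup_x\Big[-\frac12\log\det K_S''(x)-A_S(x)\Big]\Big|
\leq C\sum_k\theta_k^4, \tag{2.9}
\]
\[
C^{-1}\omega_S(C)-\ep^N\,\leq\,T_\infty(S)\,\leq\,C\,\big(\omega_S(1/C)+\ep^N\big).
\tag{2.10}
\]}

In particular, for a triangular array of such sums with $\ep\to0$, the
convergence $D_\infty(S)\to0$ holds if and only if
$\inf_x\,e^{2A_S(x)}\det K_S''(x)\to1$. We do not track the dependence of the
constants on the dimension.

From \cite{BG1,BG2} we take the use of the Esscher transform and the reduction to
a critical zone where $A$ is small; both go back to the saddle point method, cf.
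Daniels \cite{D}. They are adapted to the sums (2.8) in Sections 3--4, and
Theorem 2.1 is proved in Section 5. Theorems 2.2--2.3 require errors which are
small relative to the unknown distance. These come from positivity: in the critical
zone, $A_S$ is close to a polynomial of fixed degree, and Harnack-type
inequalities bound all its coefficients at once (Sections 6--7). Corollary 2.4 and
Theorem 2.5 are proved in Sections 8--9. Section 10 contains Berry--Esseen bounds
for weighted sums.

\section{{\bf Fourier Transforms of Shifted Distributions}}

Below, $C$ and $c$ are positive constants which may change from line to line. In
statements about the general sums (2.8), they depend only on $d,n_0,M,N$, and
$\ep$ is assumed to be smaller than a constant of the same kind.

Let $X$ have a distribution in $\mathcal F(n_0,M)$. The function
$\Psi(z)=L(z)e^{-z\cdot z/2}$ is entire on $\C^d$ (the dot product is bilinear).
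For $x,y\in\R^d$ put $g_x(y)=\Psi(x+iy)\,e^{-|y|^2/2}$. Since
$|L(x+iy)|\leq L(x)$,
\[
|g_x(y)|\leq\Psi(x)\leq1,\qquad\text{so that}\qquad|\Psi(x+iy)|\leq e^{|y|^2/2}.
\tag{3.1}
\]
If $X$ has density $q\varphi$, a change of variable gives
\[
g_x(y)=\int e^{iy\cdot v}\,q(x+v)\,\varphi(v)\,dv. \tag{3.2}
\]
Thus $g_x/\Psi(x)$ is the characteristic function of the Esscher transform of $X$
with parameter $x$, translated by $-x$. This distribution has covariance matrix
$K''(x)$.

\vskip3mm
{\bf Lemma 3.1.} {\sl There is $\kappa=\kappa(n_0,M)>0$ such that, for all
$x,y\in\R^d$ and $r\geq2n_0$,
\[
|g_x(y)|\leq e^{-\kappa\min(|y|^2,1)},\qquad \int|g_x(y)|^r\,dy\leq Cr^{-d/2}.
\tag{3.3}
\]}

{\bf Proof.} First let $n_0=1$. By (3.2), $g_x$ is the Fourier transform of a
measure $\mu$ of total mass at most 1 with density at most $M\varphi$. Fix
$y\neq0$ and choose $\phi$ with $|g_x(y)|=\int\cos(y\cdot v-\phi)\,d\mu(v)$. Put
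$\sigma=\min(|y|,1)$, $\eta=1/(8M)$, and
\[
E=\{v:\ {\rm dist}(y\cdot v-\phi,\,2\pi\Z)\leq\eta\sigma\}.
\]
The density $w$ of $y\cdot Z$ is unimodal, so
$\sum_{j\in\Z}w(t+2\pi j)\leq2\max w+\frac1{2\pi}\leq|y|^{-1}+1$ for all $t$. Hence
$\mu(E)\leq2M\eta\sigma(|y|^{-1}+1)\leq\frac12$, and
\[
|g_x(y)|\leq\frac{1+\cos(\eta\sigma)}2=\cos^2\frac{\eta\sigma}2\leq e^{-\eta^2\sigma^2/4}.
\]
In addition, $\int|g_x|^2\,dy\leq C$ by the Plancherel theorem.

For general $n_0$, the function $\tilde g$ associated with $Z_{n_0}$ satisfies
$\tilde g_{x\sqrt{n_0}}(y\sqrt{n_0})=g_x(y)^{n_0}$. This yields the first bound in
(3.3) together with $\int|g_x|^{2n_0}dy\leq C$. Consequently,
\[
\int|g_x|^r\,dy\leq\int_{|y|\leq1}e^{-\kappa r|y|^2}dy+Ce^{-\kappa(r-2n_0)}\leq Cr^{-d/2}.
\]
\qed

\vskip2mm
We now turn to the sum (2.8). Write $a=A_S$ and
\[
G_x(t)=\Psi_S(x+it)\,e^{-|t|^2/2}=\prod_kg^{(k)}_{\theta_kx}(\theta_kt), \tag{3.4}
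\]
where $g^{(k)}$ is associated with $X_k$.

\vskip3mm
{\bf Lemma 3.2.} {\sl Let $\ep^2\leq1/(4n_0)$. For all $x\in\R^d$ and $0<\rho\leq1$,
\[
|G_x(t)|\leq e^{-\kappa|t|^2}\ \ (|t|\leq1/\ep),\qquad
\int_{|t|\geq\rho/\ep}|G_x(t)|\,dt\leq Ce^{-\kappa\rho^2/(2\ep^2)}. \tag{3.5}
\]
The sum $S$ has a continuous density $u\varphi$, where
\[
u(x)=(2\pi)^{-d/2}\int G_x(t)\,dt=\E\,\Psi_S(x+iZ). \tag{3.6}
\]
Moreover,
\[
u(x)\leq Ce^{-a(x)/2},\qquad \det K_S''(x)\geq c\,e^{-a(x)}. \tag{3.7}
\]}

{\bf Proof.} Since $\min(\theta_k^2|t|^2,1)\geq\theta_k^2\min(|t|^2,\ep^{-2})$,
Lemma 3.1 gives $|G_x(t)|\leq\exp\{-\kappa\min(|t|^2,\ep^{-2})\}$. Next, as in
Ball \cite{Ba}, we use H\"older's inequality with exponents $\theta_k^{-2}$.
Putting $r_k=1/(2\theta_k^2)\geq2n_0$, we get from (3.3)
\[
\int|G_x(t)|^{1/2}dt\leq\prod_k\Big(|\theta_k|^{-d}
\int\big|g^{(k)}_{\theta_kx}(y)\big|^{r_k}dy\Big)^{\theta_k^2}\leq C.
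\]
These two bounds imply (3.5). Together with $|G_x|\leq e^{-a(x)}$, the last one
also implies $\int|G_x|\,dt\leq Ce^{-a(x)/2}$.

The characteristic function $G_0$ of $S$ is thus integrable, so $S$ has a
continuous density $u\varphi$. Inverting (3.2), we find
\[
u(x+v)\,\varphi(v)=(2\pi)^{-d}\int e^{-it\cdot v}G_x(t)\,dt\leq Ce^{-a(x)/2}.
\]
For $v=0$ this gives (3.6) and the first bound in (3.7). It also shows that the
probability density $e^{a(x)}u(x+v)\varphi(v)$, whose covariance matrix is
$K_S''(x)$, does not exceed $Ce^{a(x)/2}$. By Chebyshev's inequality, at least
half of its mass lies in an ellipsoid of volume $C(\det K_S''(x))^{1/2}$. This
proves the second bound. \qed

\section{{\bf The Critical Zone}}

Since $a''=I_d-K_S''\leq I_d$, we have
$0\leq a(x+y)\leq a(x)+\nabla a(x)\cdot y+|y|^2/2$. As noted in \cite{BG1,BG2},
minimizing over $y$ gives the first of the inequalities
\[
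|\nabla a|^2\leq2a,\qquad \Delta a\leq d. \tag{4.1}
\]
Introduce the smooth function
\[
W(x)=-\frac12\log\det K_S''(x)-a(x).
\]
Then $W(0)=0$, and $W\leq C-a/2$ by (3.7). Fix a constant $b\geq1$ so large that
\[
a(x)>b\ \ \Longrightarrow\ \ u(x)\leq\frac12\ \ \text{and}\ \ W(x)\leq-1. \tag{4.2}
\]
The set $\{a\leq b\}$ will be called the critical zone. Any larger $b$ would do as
well, at the expense of the constants.

We write $|D^ja|$ for the largest modulus of a partial derivative of order $j$, and
$\ell_j=\sum_k|\theta_k|^j$. Note that $\ell_j\leq\ep^{j-2}$ for $j\geq2$, and that
$\ell_3^2\leq\ell_4$ by Cauchy's inequality.

\vskip3mm
{\bf Lemma 4.1.} {\sl There is a constant $\rho\in(0,1]$ with the following
property. If $a(x)\leq b$, then $a$ extends holomorphically to the complex ball
$|z-x|\leq\rho/\ep$, where $e^{-a}=\Psi_S$ and
\[
|D^ja(z)|\leq C_j\,\ell_j,\qquad j\geq2. \tag{4.3}
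\]}

{\bf Proof.} All $A_k$ are non-negative, so $\Psi_k(\theta_kx)\geq e^{-b}$. By (3.1)
and Cauchy's estimates, $|\nabla\Psi_k(z)|\leq C$ for $|\Im z|\leq1$. Hence, for a
small $\rho$, we have $|\Psi_k(z)/\Psi_k(\theta_kx)-1|\leq\frac12$ on the ball
$|z-\theta_kx|\leq2\rho$. There $A_k=-\log\Psi_k$ is holomorphic and $|A_k|\leq b+1$.
Therefore $|D^jA_k|\leq C_j$ on the concentric ball of radius $\rho$, and it remains
to differentiate $a(z)=\sum_kA_k(\theta_kz)$. \qed

\vskip2mm
Let $Q_x$ be the Taylor polynomial of degree $N+1$ of the function
$z\mapsto a(x+z)$. By (4.3), for $x$ in the critical zone,
\[
|a(x+z)-Q_x(z)|\leq C\ep^N|z|^{N+2},\qquad z\in\C^d,\ \ |z|\leq\rho/\ep. \tag{4.4}
\]

\section{{\bf Local Limit Theorem. Proof of Theorem 2.1}}

For equal weights and identical distributions, the next lemma with an error
$O(n^{-1/2})$ is contained in \cite[Lemma 7.1]{BG1} and
\cite[Proposition 7.1]{BG2}. We shall use that the leading error term vanishes at
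the critical points of $a$.

\vskip3mm
{\bf Lemma 5.1.} {\sl Let $a(x)\leq b$, $v=\nabla a(x)$ and $R=K_S''(x)$. Then
$cI_d\leq R\leq CI_d$, and
\[
u(x)=\exp\Big\{W(x)-\frac12\,R^{-1}v\cdot v\Big\}+O\big(\ell_3|v|+\ell_4\big). \tag{5.1}
\]}

{\bf Proof.} The bounds on $R$ follow from (4.3) with $j=2$ and from (3.7). Put
\[
E(t)=\exp\Big\{-a(x)-iv\cdot t-\frac12\,Rt\cdot t\Big\}.
\]
By Lemma 4.1, for $|t|\leq\rho/\ep$ we have $G_x(t)=E(t)e^{\zeta(t)}$ with
\[
|\zeta(t)|\leq C\ell_3|t|^3,\qquad|\zeta(t)-i\chi(t)|\leq C\ell_4|t|^4,
\]
where $\chi$ is a real cubic form with coefficients $O(\ell_3)$. Since
$|e^\zeta-1-\zeta|\leq|\zeta|^2(1+|e^\zeta|)$, for such $t$
\[
\big|G_x(t)-E(t)(1+i\chi(t))\big|\leq
C\big(\ell_4|t|^4+\ell_3^2|t|^6\big)\big(|E(t)|+|G_x(t)|\big).
\]
By (3.5), the integral of the right-hand side over $|t|\leq\rho/\ep$ is $O(\ell_4)$.
The integrals of $|G_x|$ and $|E(1+i\chi)|$ over the complement are
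$O(e^{-c/\ep^2})=O(\ell_4)$. Since $\chi$ is odd and
$|e^{-iv\cdot t}-1|\leq|v||t|$, we have $\int E\chi\,dt=O(\ell_3|v|)$. Finally,
$(2\pi)^{-d/2}\int E\,dt$ is the main term in (5.1). It remains to use (3.6). \qed

\vskip3mm
{\bf Proof of (2.9).} Let $V=\sup W$, so that $0\leq V\leq C$. In the critical zone
$|v|^2\leq2b$ by (4.1), and (5.1) gives
\[
u(x)\leq e^V(1-c|v|^2)+C\ell_3|v|+C\ell_4\leq e^V+C\ell_3^2+C\ell_4.
\]
In view of (4.2), $\sup u\leq e^V+C\ell_4$.

For the opposite bound, let $x_\eta$ be a point of maximum of
$W(x)-\eta\sqrt{1+|x|^2}$, $\eta>0$. Then $|\nabla W(x_\eta)|\leq\eta$, and
$W(x_\eta)\to V$ as $\eta\to0$. By (4.2), $x_\eta$ lies in the critical zone for
small $\eta$. In this zone $|\nabla\log\det K_S''|\leq C\ell_3$, by (4.3) and the
lower bound on $R$. Hence $|\nabla a(x_\eta)|\leq C\ell_3+\eta$. Applying (5.1) at
$x_\eta$ and letting $\eta\to0$, we get $\sup u\geq e^V-C\ell_4$. As both $\sup u$
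and $e^V$ are at least 1, we may pass to logarithms. \qed

\vskip3mm
{\bf Proof of Theorem 2.1.} For $S=Z_n$ and $x=h\sqrt n$, we have $a(x)=nA(h)$,
$K_S''(x)=K''(h)$ and $\ell_4=1/n$. Thus (2.9) becomes (2.1). Let $V_n$ be the
supremum in (2.1) and put
\[
\phi(\delta)=\sup_{A(h)\leq\delta}\Big[-\frac12\log\det K''(h)\Big].
\]
Clearly, $V_n\geq\phi(\delta)-n\delta$ for all $\delta>0$, while
$V_n\leq\phi(b/n)$ by (4.2). So $\phi(0+)\leq V_n\leq\phi(b/n)$ for large $n$.
Since $V_n$ is finite, (2.2) follows. \qed

\section{{\bf Harnack-type Bounds. Proof of Theorem 2.2}}

We use repeatedly that all norms on the space of polynomials of degree at most
$N+1$ are equivalent. Put
\[
[a]_x=\sum_{j=1}^{N+1}|D^ja(x)|.
\]

{\bf Lemma 6.1.} {\sl Let $0<\lambda\leq1$, $\ep\leq\rho\sqrt\lambda$ and
$a(x)\leq b$. Then
\[
[a]_x\leq C\sqrt\lambda\,a(x)+C_\lambda\big(\omega_S(\lambda)+\ep^N\big), \tag{6.1}
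\]
where $C$ does not depend on $\lambda$.}

\vskip3mm
{\bf Proof.} The function $w=a+\omega_S(\lambda)/\lambda$ is non-negative and
satisfies $\frac12\Delta w\leq\lambda w$ on $\R^d$. If $\xi_s$ is a standard Brownian
motion, It\^o's formula shows that $e^{-\lambda s}w(x+\xi_s)$ is a non-negative local
supermartingale, hence a supermartingale. Taking $s=1/\lambda$, we get
$\E\,w(x+Z/\sqrt\lambda)\leq e\,w(x)$. Since $0\leq a\leq w$, this and (4.4) give
\[
\int_{|y|\leq1}\big|Q_x(y/\sqrt\lambda)\big|\,dy\leq Cw(x)+C_\lambda\ep^N.
\]
A bound of the same form therefore holds for the coefficients of the polynomial
$Q_x(y/\sqrt\lambda)$, that is, for $\lambda^{-j/2}|D^ja(x)|$, $1\leq j\leq N+1$.
Since $\lambda^{j/2}\leq\sqrt\lambda$, we arrive at (6.1). \qed

\vskip3mm
{\bf Proof of the upper bound in (2.10).} Let $a(x)\leq b$ and $|t|\leq\rho/\ep$.
By (4.4),
\[
|a(x+it)-a(x)|\leq C\big([a]_x+\ep^N\big)(1+|t|)^{N+2}.
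\]
Using $|e^z-e^{z'}|\leq|z-z'|\,(|e^z|+|e^{z'}|)$, we also have
\[
\big|G_x(t)-e^{-a(x)-|t|^2/2}\big|\leq|a(x+it)-a(x)|\,\big(|G_x(t)|+e^{-|t|^2/2}\big).
\]
Integration with the help of (3.5)--(3.6) yields
\[
|u(x)-e^{-a(x)}|\leq C\big([a]_x+\ep^N\big). \tag{6.2}
\]
In the critical zone, $1-e^{-a}\geq a/(2b)$. Hence, by (6.1),
\[
u(x)-1\leq\Big(C\sqrt\lambda-\frac1{2b}\Big)\,a(x)+C_\lambda\big(\omega_S(\lambda)+\ep^N\big).
\]
Fix $\lambda$ so small that the first term is non-positive. Outside the critical
zone, $u<1$. As $\omega_S$ is non-increasing, the bound follows. \qed

\vskip3mm
{\bf Proof of the lower bound in (2.10).} Let $T=T_\infty(S)$, which is finite by
(3.7). According to (3.2) with $y=0$,
\[
F(x)\equiv T+1-e^{-a(x)}=\int\big(1+T-u(v)\big)\,\varphi(v-x)\,dv,
\]
and the integrand is non-negative. Since
$\varphi(v-x-y)^2=e^{|y|^2}\varphi(v-x)\,\varphi(v-x-2y)$, Cauchy's inequality gives
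\[
F(x+y)^2\leq e^{|y|^2}F(x)\,F(x+2y).
\]

Let $a(x)\leq b$, and put $F_j=\max_{|y|\leq j}\,(T+a(x+y))$ for $j=1,2$. By (4.1) and
(4.3), $a$ is bounded by a constant on the ball of radius 2 around $x$. On this ball
we thus have $c(T+a)\leq F\leq T+a$, so that
\[
F_1^2\leq C\,(T+a(x))\,F_2.
\]
On the other hand, for $|y|\leq2$ the function $T+a(x+y)$ differs from the polynomial
$T+Q_x(y)$ by at most $C\ep^N$. By the equivalence of norms,
\[
F_2+[a]_x\leq C\,(F_1+\ep^N).
\]
The last two inequalities show that either $F_1\leq\ep^N$ or $F_1\leq C(T+a(x))$.
In both cases $[a]_x\leq C(a(x)+T+\ep^N)$, and in particular
\[
\frac12\,\Delta a(x)-Ca(x)\leq C\,(T+\ep^N).
\]
By (4.1), this also holds for $a(x)>b$, provided that $C\geq d$. Hence
$\omega_S(C)\leq C(T+\ep^N)$, which completes the proof of Theorem 2.6. \qed

\vskip2mm
For identically distributed summands, the term $\ep^N$ is absorbed by the
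contribution of a neighborhood of the origin.

\vskip3mm
{\bf Lemma 6.2.} {\sl If the $X_k$ are copies of a non-normal $X$, then for every
$\lambda>0$,
\[
\omega_S(\lambda)\geq c\sum_k\theta_k^m, \tag{6.3}
\]
where $c>0$ depends only on $\lambda$ and on the distribution of $X$.}

\vskip3mm
{\bf Proof.} Let $H$ be the homogeneous part of degree $m$ in the Taylor series of
$A$ at zero. Then $H\geq0$, $H(0)=0$ and $H\not\equiv0$, so $H$ is not superharmonic.
Choose a unit vector $e_0$ with $\Delta H(e_0)>0$. Since $m$ is even, for all real $r$
close to zero we have $\frac12\Delta A(re_0)\geq c_1r^{m-2}$ and $A(re_0)\leq C_1r^m$.
Therefore
\[
\frac12\,\Delta a(re_0)-\lambda a(re_0)\geq
\big(c_1r^{m-2}-C_1\lambda r^m\big)\sum_k\theta_k^m,
\]
and it suffices to fix a small $r>0$. \qed

\vskip3mm
{\bf Proof of Theorem 2.2.} For $S=Z_n$ we have
$\omega_S(\lambda)=\omega(\lambda n)$, and this is at least $c_\lambda n^{1-m/2}$ by
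(6.3). Apply (2.10) with $N=m$. The term $\ep^N=n^{-m/2}$ is negligible on both
sides, which gives (2.4) and the lower bound $cn^{1-m/2}$.

By (2.4) and monotonicity, $T_\infty(Z_n)=O(n^{-\beta})$ if and only if
$\omega(s)\leq Cs^{-\beta}$ for $s\geq1$. The latter means that
$\frac12\Delta A\leq sA+Cs^{-\beta}$ for all $s\geq1$. This implies (2.5): take
$s=A(h)^{-1/(1+\beta)}$ if $0<A(h)\leq1$, let $s\to\infty$ if $A(h)=0$, and use
$\Delta A\leq d$ if $A(h)>1$. Conversely, (2.5) gives, for all $s>0$,
\[
\omega(s)\leq\sup_{t\geq0}\Big[\frac B2\,t^{\beta/(1+\beta)}-st\Big]
=C(B,\beta)\,s^{-\beta}. \tag{6.4}
\]
\qed

\section{{\bf Linearization. Proof of Theorem 2.3}}

For a normal $X$, all terms in (2.6) vanish. So let $X$ be non-normal, $S=Z_n$,
$\ep=n^{-1/2}$ and $N=m$. From now on, constants may depend on the distribution of
$X$, and $n$ is large.

Put $P=1-\Psi$. The $\Psi$-function of $\sqrt s\,X+\sqrt{1-s}\,Z$ is
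$\Psi(\sqrt s\,z)$. By (3.1), the corresponding function $G_x(t)$ is bounded by
$e^{-(1-s)|t|^2/2}$. Hence the inversion formula (3.6) applies and gives
\[
\Theta(s)=\sup_{h\in\R^d}\big[-\E\,P(h+i\sqrt s\,Z)\big]. \tag{7.1}
\]
Moreover, (3.1) and Cauchy's estimates imply
\[
|D^jP(z)|\leq C_j\,e^{|\Im z|^2},\qquad z\in\C^d,\ \ j\geq0. \tag{7.2}
\]

Define
\[
f(z)=nP(\ep z),\qquad f_\tau(x)=\E\,f(x+i\sqrt\tau\,Z),\qquad0<\tau\leq2.
\]
Then $f\geq0$ on $\R^d$, $\Psi_S=(1-f/n)^n$, and $\sup_x(-f_\tau(x))=n\,\Theta(\tau/n)$.

Given $x\in\R^d$, in this section $Q$ denotes the Taylor polynomial of degree $N+1$
of $z\mapsto f(x+z)$. The norm $\|\cdot\|$ of a polynomial is the sum of the moduli of
its coefficients. Put
\[
Q_\tau(y)=\E\,Q(y+i\sqrt\tau\,Z)=e^{-\tau\Delta/2}Q(y).
\]
The operator $e^{-\tau\Delta/2}$ is invertible on polynomials of degree at most $N+1$
and preserves constants. Also, $\E\,Q_\tau(\sqrt\delta\,Z)=Q_{\tau-\delta}(0)$ for
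$0<\delta<\tau$. By (7.2), uniformly in $x$,
\[
|f(x+z)-Q(z)|\leq C\ep^N|z|^{N+2}e^{\ep^2|\Im z|^2},\qquad z\in\C^d, \tag{7.3}
\]
and consequently
\[
|f_\tau(x+y)-Q_\tau(y)|\leq C\ep^N(1+|y|)^{N+2},\qquad y\in\R^d. \tag{7.4}
\]

\vskip2mm
{\bf Lemma 7.1.} {\sl For all $x,y\in\R^d$,
\[
|u(x+y)-1+Q_1(y)|\leq C\big(\|Q\|^2+\ep^N\big)(1+|y|)^{2N+4}. \tag{7.5}
\]}

{\bf Proof.} Write $\zeta=\zeta(t)=f(x+y+it)$. By (3.6),
\[
u(x+y)-1+f_1(x+y)=\int\big[(1-\zeta/n)^n-1+\zeta\big]\,\varphi(t)\,dt.
\]
Note that $|1-\zeta/n|^n\,e^{-|t|^2/2}=|G_{x+y}(t)|$, and that
$|\zeta|\leq2ne^{|t|^2/(2n)}$ by (3.1). Estimating the three terms separately and
using (3.5), we see that the region $|t|>1/\ep$ contributes $O(\ep^N)$.

For $|t|\leq1/\ep$ we use Taylor's formula in $\zeta$. Since
$|1-s\zeta/n|\leq\max(1,|1-\zeta/n|)$ for $0\leq s\leq1$,
\[
\big|(1-\zeta/n)^n-1+\zeta\big|\leq|\zeta|^2\,\big(1+|1-\zeta/n|^n\big).
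\]
Here $|\zeta|\leq C(\|Q\|+\ep^N)(1+|y|+|t|)^{N+2}$ by (7.3). By (3.5), the contribution
of this region is bounded by the right-hand side of (7.5). It remains to apply (7.4).
\qed

\vskip3mm
{\bf Lemma 7.2.} {\sl Suppose that $T_\infty(Z_n)\to0$, and let $E_n$ be the set of
points $x$ at which $u(x)\geq1$ or $f_\tau(x)\leq0$ for some $\tau\in(0,2]$. Then
$\sup_{x\in E_n}\|Q\|\to0$.}

\vskip3mm
{\bf Proof.} By (7.4) and (7.2),
\[
|f_\tau(x)-f(x)|\leq C\sum_{j=2}^{N+1}|D^jf(x)|+C\ep^N\leq C. \tag{7.6}
\]
So $f_\tau(x)\leq0$ implies $f(x)\leq C$, and then $a(x)=-n\log(1-f(x)/n)\leq2C$.
After enlarging $b$, we may assume that $E_n$ lies in the critical zone.

By Theorem 2.2, $\omega(s)\to0$ as $s\to\infty$. Applying (6.1) with an arbitrarily
small fixed $\lambda$, we conclude that $[a]_x\to0$ uniformly in the critical zone.
Since $f=n(1-e^{-a/n})$, the derivatives of $f$ of orders $1,\dots,N+1$ also tend to
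zero uniformly there. Now (6.2) and (7.6) give $u=e^{-a}+o(1)$ and $f_\tau=f+o(1)$ in
this zone. As $0\leq f\leq a$, it follows that $f\to0$ uniformly on $E_n$. \qed

\vskip2mm
The last ingredient is that Gaussian averaging of an almost non-negative polynomial
gains a fixed fraction of its norm.

\vskip3mm
{\bf Lemma 7.3.} {\sl Let $0<\delta<1$ and $\eta\geq0$. If a real polynomial $R$ of
degree at most $N+1$ satisfies $R(y)\geq-\eta(1+|y|)^{2N+4}$ on $\R^d$, then
\[
\E\,R(\sqrt\delta\,Z)\geq c_\delta\|R\|-C\eta.
\]}

{\bf Proof.} Write $R=|R|-2\max(-R,0)$ and note that $\E\,|R(\sqrt\delta\,Z)|$ is a
norm on these polynomials. \qed

\vskip3mm
{\bf Proof of Theorem 2.3.} Let $T=T_\infty(Z_n)$. By Theorem 2.2, $\ep^N=o(T)$. Below,
$c\in(0,1)$ may depend on $\delta$. Since $Q(0)\geq0$, for every number $t\geq0$,
\[
\|Q_\tau+t\|=\|(Q+t)_\tau\|\geq c\,\|Q+t\|=c\,(\|Q\|+t). \tag{7.7}
\]

{\it Upper bound.} Put $\Lambda=n\,\Theta((1+\delta)/n)\geq0$, so that
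$f_{1+\delta}+\Lambda\geq0$ everywhere. By (7.4), Lemma 7.3 applies to
$R=Q_{1+\delta}+\Lambda$ with $\eta=C\ep^N$. In view of (7.7), it gives
\[
Q_1(0)+\Lambda\geq c\,(\|Q\|+\Lambda)-C\ep^N.
\]
Inserting this in (7.5) with $y=0$, we obtain
\[
u(x)-1\leq(1-c)\Lambda-c\,\|Q\|+C\,\|Q\|^2+C\ep^N.
\]
By Lemma 7.2, $C\|Q\|\leq c$ at all points where $u(x)\geq1$, once $n$ is large.
Hence $T\leq(1-c)\Lambda+o(T)$, and so $T\leq\Lambda$ for large $n$.

{\it Lower bound.} Since $u\leq1+T$, the bound (7.5) allows us to apply Lemma 7.3 to
$R=Q_1+T$ with $\eta=C(\|Q\|^2+\ep^N)$. Together with (7.7) and (7.4), this gives
\[
f_{1-\delta}(x)+T\geq\big(c\,\|Q\|-C\,\|Q\|^2\big)+\big(cT-C\ep^N\big).
\]
By Lemma 7.2, for large $n$ the right-hand side is non-negative at all points where
$f_{1-\delta}(x)\leq0$. Hence $-f_{1-\delta}\leq T$ everywhere, that is,
$n\,\Theta((1-\delta)/n)\leq T$. \qed

\section{{\bf Power Asymptotics. Proof of Corollary 2.4}}

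If $\Theta(s)\sim cs^\alpha$ as $s\to0$, Theorem 2.3 with $\delta\to0$ gives
$T_\infty(Z_n)\sim cn^{1-\alpha}$. So we only have to study $\Theta$. By (7.2) and
Taylor's formula, uniformly in $h$,
\[
\E\,P(h+i\sqrt s\,Z)=\sum_{j=0}^{m/2}\frac{(-s/2)^j}{j!}\,\Delta^jP(h)
+O\big(s^{m/2+1}\big). \tag{8.1}
\]
In particular, this expectation equals $P(h)+O(s)$. Since $\Theta\geq0$, under either
hypothesis of Corollary 2.4 the supremum in (7.1) may be restricted, for small $s$,
to a fixed compact cube $J$. Thus $\Theta(s)=\tilde\Theta(s)+O(s^{m/2+1})$, where
\[
\tilde\Theta(s)=\max_{h\in J}\Big[-\sum_{j=0}^{m/2}\frac{(-s/2)^j}{j!}\,\Delta^jP(h)\Big].
\]

We use two standard facts on globally subanalytic sets, cf. \cite{vD,vDM}. First, these
sets are closed under Boolean operations and projections. Hence the maximum over a
compact cube of a real analytic function of $(h,s)$ is a globally subanalytic function
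of $s\in(0,1)$. Second, such a function of one variable either vanishes for all small
$s$, or is equivalent to $cs^\alpha$ as $s\to0$, with $c\neq0$ and a rational $\alpha$.

By Theorems 2.2--2.3, $\Theta(s)\geq c's^{m/2}$ along the sequence $s=3/(2n)$. So the
second alternative holds for $\tilde\Theta$, with $c>0$ and $\alpha\leq m/2$. Therefore
$\Theta(s)\sim cs^\alpha$. The number $\beta=\alpha-1$ is positive, because
$T_\infty(Z_n)\to0$.

Now let $d=1$. The analytic function $A$ has finitely many zeros in $J$. Let $h_0$ be one
of them, let $j$ be its (even) order, and put $p=A^{(j)}(h_0)/j!>0$. By (7.2),
\[
|P(h_0+z)-pz^j|\leq C|z|^{j+1}e^{(\Im z)^2},\qquad z\in\C.
\]
Since $\E\,(x+iZ)^j=H_j(x)$, for $h=h_0+x\sqrt s$ we get
\[
\E\,P(h+i\sqrt s\,Z)=s^{j/2}\Big[pH_j(x)+O\big(\sqrt s\,(1+|x|^{j+1})\big)\Big].
\]
If $x_0$ is large and $r>0$ is small, the bracket is positive for
$x_0\leq|x|\leq r/\sqrt s$. For $|x|\leq x_0$, it converges uniformly to $pH_j(x)$.
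Hence
\[
\sup_{|h-h_0|\leq r}\big[-\E\,P(h+i\sqrt s\,Z)\big]\sim p\,\Gamma_j\,s^{j/2},
\]
where $\Gamma_j>0$ because $\E H_j(Z)=0$. Away from the zeros, the expectation is
positive for small $s$ by (8.1). Taking the maximum over the zeros, we obtain the
stated values of $\beta$ and $c$. \qed

\vskip3mm
{\bf Remark 8.1.} Let $d=1$ and $m=4$, and assume (1.3). Then $A(h)=ph^4+O(h^5)$ with
$p=|\gamma_4|/24$, and $D_\infty(Z_n)\sim6p/n$ by (2.7). At $h=\sqrt{3/n}$, the
expression under the supremum in (2.1) is equivalent to $9p/n$. So the remainder in
(2.1) cannot be replaced with $o(1/n)$.

\section{{\bf Examples. Proof of Theorem 2.5}}

The following construction is a variant of the one used for trigonometric polynomials in
\cite{BCG4,BG1}. For a smooth function $U\geq0$, put
$\omega^U(s)=\sup\,(\frac12\Delta U-sU)$.

\vskip3mm
{\bf Lemma 9.1.} {\sl Let $U\not\equiv0$ be an entire function on $\C^d$ which is
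non-negative on $\R^d$, is $O(|x|^4)$ near zero, and satisfies
$|U(x+iy)|\leq Ce^{|y|^2/4}$. If $\eta>0$ is small enough, there is a random vector $X$
with $\Psi=1-\eta U$. It satisfies $1)$--$2)$ with $n_0=1$, and for large $n$,
\[
C^{-1}\omega^U(Cn)\leq T_\infty(Z_n)\leq C\,\omega^U(n/C). \tag{9.1}
\]}

{\bf Proof.} The function $w(x)=\E\,U(x+iZ)$ is real and bounded. Let $Z'$ be an
independent copy of $Z$. The law of $Z'+iZ$ is invariant under multiplication by
complex numbers of modulus one, so the mean value property gives $\E\,w(h+Z')=U(h)$.
Hence, for small $\eta$, the function $(1-\eta w)\varphi$ is non-negative, is at most
$2\varphi$, and has Laplace transform $(1-\eta U(h))\,e^{|h|^2/2}$. Since
$U=O(|h|^4)$, it is a probability density with mean zero and covariance $I_d$.

We may assume that $P=\eta U\leq\frac12$, so that $P\leq A\leq2P$. From
$\Delta A=\Delta P/\Psi+|\nabla A|^2$ and $|\nabla A|^2\leq2A$, we get
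\[
(\Delta P)_+\leq(\Delta A)_+\leq2\,(\Delta P)_++2A.
\]
The suprema defining $\omega$ and $\omega^U$ are non-negative, so they do not change if
the Laplacians are replaced with their positive parts. It follows that
$\eta\,\omega^U(2s)\leq\omega(s)\leq2\eta\,\omega^U(s/4)$ for $s\geq2$. Now apply
Theorem 2.2. \qed

\vskip3mm
{\bf Proof of Theorem 2.5, part $a)$.} Choose an integer $l\geq2$ with
$r(s)\geq cs^{1-l}$. For $k\geq1$ put $r_k=r(2^k)$ and
$\phi_k(y)=(2^{-k}+y^2)\,e^{-y^2/16}$, and define
\[
U=\chi F,\qquad\chi(t)=\big(1-e^{-t^2/(8l)}\big)^l,\qquad
F(t)=\sum_{k\geq1}r_k\,\phi_k(t-2^k).
\]
Both $\chi$ and $F$ are entire and are bounded by $Ce^{y^2/8}$ at the point $x+iy$.
Thus Lemma 9.1 applies, and it remains to estimate $\omega^U(s)$ for large $s$.

At $t=2^k$, the terms of $F$ with indices other than $k$, together with their first two
derivatives, contribute $O(e^{-c4^k})=o(r_k2^{-k})$. Hence, as $k\to\infty$,
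\[
U(2^k)\sim r_k\,2^{-k},\qquad U''(2^k)\sim2r_k.
\]
Choosing $k$ with $2s\leq2^k<4s$, we get $\omega^U(s)\geq r_k/4\geq r(4s)/4$.

We turn to the upper bound. For $|t|\leq1$, we have $U(t)\geq ct^{2l}$ and
$|U''(t)|\leq Ct^{2l-2}$, so $\frac12U''-sU\leq Cs^{1-l}$. For $|t|\geq1$, we have
$\chi\geq c$, while $\chi,\chi',\chi''$ are bounded. Since
$\phi_k+|\phi_k'|+|\phi_k''|\leq C(1+y^4)e^{-y^2/16}$, there is $c_0>0$ such that, with
$y_k=t-2^k$ and $\sigma=c_0s$,
\[
\frac12\,U''(t)-sU(t)\leq C\sum_{k\geq1}r_k\,e^{-y_k^2/16}\,
\big[1+y_k^4-\sigma\,(2^{-k}+y_k^2)\big].
\]
The bracket is non-positive if $2^k\leq\sigma$ and $y_k^2\leq\sigma$. The points $y_k$ are
at least 2 apart. So the terms with $2^k>\sigma$ contribute at most $Cr(\sigma)$, and
those with $y_k^2>\sigma$ at most $Ce^{-\sigma/32}$. By the choice of $l$, we conclude
that $\omega^U(s)\leq Cr(c_0s)$. The assertion follows from (9.1). \qed

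\vskip3mm
{\bf Proof of Theorem 2.5, part $b)$.} Write $\beta=j/(k-j)$ with integers $1\leq j<k$,
and let
\[
U(x)=x_1^2\,x_2^{2j}\,e^{-|x|^2/8}+\big(1-e^{-|x|^2/(4k)}\big)^k.
\]
This function satisfies the conditions of Lemma 9.1. It is bounded away from zero outside
every neighborhood of the origin, so (1.3) holds.

For $|x|\leq1$, we have $U(x)\geq c|x|^{2k}$ and $|\Delta U(x)|\leq C|x|^{2j}$. For
$|x|\geq1$, we have $U\geq c$ and $|\Delta U|\leq C$. Hence, for large $s$,
\[
\omega^U(s)\leq\sup_{t\geq0}\,\big(Ct^{2j}-cst^{2k}\big)\leq Cs^{-\beta}.
\]
On the other hand, at the points $x=(0,t,0,\dots,0)$ with small $t$, we have
$U(x)\leq Ct^{2k}$ and $\Delta U(x)\geq t^{2j}$. Taking for $t^{2(k-j)}$ a small multiple of
$1/s$, we get $\omega^U(s)\geq cs^{-\beta}$. By (9.1), $T_\infty(Z_n)$ is of exact order
$n^{-\beta}$, and Corollary 2.4 gives the equivalence. \qed

\vskip2mm
For example, the choice $j=1$, $k=3$ produces a symmetric distribution on the plane with
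the separation property, for which $T_\infty(Z_n)\sim c/\sqrt n$.

\section{{\bf Berry--Esseen Bounds for Weighted Sums}}

We conclude with the form which the rates take for the sums (2.8). Since
$A_S(x)=\sum_kA_k(\theta_kx)$, the definition (2.3) gives
\[
\omega_S(\lambda)\leq\sum_k\theta_k^2\,\omega_k\big(\lambda\theta_k^{-2}\big). \tag{10.1}
\]

{\bf Corollary 10.1.} {\sl $a)$ Let all $A_k$ satisfy $(2.5)$ with the same $B$ and
$\beta$. There are $\ep_0>0$ and $C$, depending on $d,n_0,M,B,\beta$, such that for
$\ep\leq\ep_0$,
\[
T_\infty(S)\leq C\sum_k|\theta_k|^{2+2\beta}.
\]

$b)$ Let $d=1$, and let the $X_k$ be copies of a random variable $X$ satisfying
$1)$--$2)$ and $(1.3)$. There are positive $\ep_0,c,C$, depending on its distribution,
such that for $\ep\leq\ep_0$,
\[
c\sum_k\theta_k^m\,\leq\,T_\infty(S)\,\leq\,C\sum_k\theta_k^m.
\]}

{\bf Proof.} For $a)$, combine (10.1) and (6.4) with the upper bound in (2.10), taking
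$N\geq2+2\beta$.

In $b)$, the function $A(h)$ is of order $h^m$ near zero, where $A''(h)=O(h^{m-2})$.
Elsewhere $A$ is bounded away from zero and $A''\leq1$. So (2.5) holds with
$\beta=m/2-1$, and the upper bound follows from $a)$. The lower bound follows from (6.3)
and (2.10) with $N=m+1$, because $\ep^{m+1}\leq\ep\sum_k\theta_k^m$. \qed

\begin{thebibliography}{99}
\itemsep=1pt

\bibitem{Ba}
Ball, K. Cube slicing in $\R^n$. Proc. Amer. Math. Soc. 97 (1986), no. 3, 465--473.

\bibitem{Bar}
Barron, A. R. Entropy and the central limit theorem. Ann. Probab. 14 (1986), no. 1,
336--342.

\bibitem{BCG1}
Bobkov, S. G.; Chistyakov, G. P.; G\"otze, F. Rate of convergence and Edgeworth-type
expansion in the entropic central limit theorem. Ann. Probab. 41 (2013), no. 4,
2479--2512.

\bibitem{BCG2}
Bobkov, S. G.; Chistyakov, G. P.; G\"otze, F. R\'enyi divergence and the central limit
theorem. Ann. Probab. 47 (2019), no. 1, 270--323.

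\bibitem{BCG3}
Bobkov, S. G.; Chistyakov, G. P.; G\"otze, F. Richter's local limit theorem, its
refinement, and related results. Lith. Math. J. 63 (2023), no. 2, 138--160.

\bibitem{BCG4}
Bobkov, S. G.; Chistyakov, G. P.; G\"otze, F. Strictly subgaussian probability
distributions. Electron. J. Probab. 29 (2024).

\bibitem{BG1}
Bobkov, S. G.; G\"otze, F. Central limit theorem for R\'enyi divergence of infinite
order. Ann. Probab. 53 (2025), no. 2, 453--477; arXiv:2402.02259.

\bibitem{BG2}
Bobkov, S. G.; G\"otze, F. Esscher transform and the central limit theorem.
J. Funct. Anal. (2025); arXiv:2407.20726.

\bibitem{BG3}
Bobkov, S. G.; G\"otze, F. R\'enyi divergences in central limit theorems: Old and new.
Probab. Surv. 22 (2025), 1--75.

\bibitem{D}
Daniels, H. E. Saddlepoint approximations in statistics. Ann. Math. Statist. 25 (1954),
631--650.

\bibitem{vD}
van den Dries, L. A generalization of the Tarski--Seidenberg theorem, and some
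nondefinability results. Bull. Amer. Math. Soc. 15 (1986), no. 2, 189--193.

\bibitem{vDM}
van den Dries, L.; Miller, C. Geometric categories and o-minimal structures.
Duke Math. J. 84 (1996), no. 2, 497--540.

\bibitem{FL}
Fu, Z.; Li, J. Central limit theorem in R\'enyi divergence for lattice random variables.
Preprint (2026), arXiv:2608.16144.

\bibitem{L}
Lindeberg, J. W. Eine neue Herleitung des Exponentialgesetzes in der
Wahrscheinlichkeitsrechnung. Math. Z. 15 (1922), 211--225.

\bibitem{Pr}
Prokhorov, Yu. V. A local theorem for densities. (Russian) Doklady Akad. Nauk SSSR
(N.S.) 83 (1952), 797--800.

\bibitem{Ri}
Richter, W. Lokale Grenzwerts\"atze f\"ur grosse Abweichungen. (Russian)
Teor. Veroyatnost. i Primenen. 2 (1957), 214--229.

\end{thebibliography}
\end{document}
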